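\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\sleq}{\preccurlyeq}
\newcommand{\el}{\leq_{\mathrm{el}}}
\newcommand{\ls}{\leq_{\mathrm{ls}}}
\newcommand{\fr}{\leq_{\mathrm{fr}}}
\newcommand{\wk}{\leq^{\mathrm{weak}}_{\mathrm{pp},\infty}}
\newcommand{\gtp}{\mathbf{gtp}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cf}{\operatorname{cf}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

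\title[The stability spectrum of AECs of modules]{The stability spectrum of abstract elementary classes of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\K$ be an abstract elementary class of modules over any ring. We prove in ZFC, assuming neither amalgamation nor tameness, that one of two things happens. Either in every large cardinal $\lambda$ there is a model with $2^\lambda$ Galois types, or there are a cardinal $\mu$ and a set $\Theta$ of regular cardinals such that $\K$ is stable in every $\lambda=\lambda^\mu$, and is stable in a large almost $\mu$-closed $\lambda$ exactly when $\cf\lambda\notin\Theta$. We also show that every set $\Theta$ occurs. Under the singular cardinal hypothesis, this gives the complete list of eventual stability spectra of abstract elementary classes of modules. As an application, we give algebraic tests for stability and instability in the lattice $\mathscr L_R$ of Hyttinen, Mazari-Armida and Paolini, and show that $\mathscr L_R$ has an unstable element if and only if $R$ is not semisimple.
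\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Every complete first-order theory of modules is stable \cite{prest}. A central problem about abstract elementary classes (AECs) of modules is to find out what becomes of this theorem outside first-order logic. Mazari-Armida asked whether every AEC of modules ordered by purity is stable, and proved that many are \cite{maz}. Paolini and Shelah found a counterexample \cite{ps} (see also \cite{hmw}). They also proved that tame AECs of modules with amalgamation are stable, so that amalgamation suffices if there is a strongly compact cardinal above the L\"owenheim--Skolem number. Hyttinen, Mazari-Armida and Paolini \cite{hmp} introduced the lattice $\mathscr L_R$ of strong submodel relations on the class of all $R$-modules for which direct summands are strong. They proved stability for large families of relations defined by $\mathrm{pp}$-formulas, and left it open for the one relation they found that is not so defined. Related recent work includes \cite{bm,cp}.

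These results give sufficient conditions for stability and individual counterexamples. In this paper we treat all AECs of modules at once. We characterize the stable ones, and we determine in which cardinals they are stable.

The model for such a result is Shelah's stability spectrum theorem: a stable first-order theory $T$ is stable in $\lambda\geq2^{|T|}$ if and only if $\lambda^{<\kappa(T)}=\lambda$ \cite[Chapter III]{shc}. Vasey proved a version for tame AECs with a monster model \cite[\S4]{vasey}. Following him, we call an infinite cardinal $\lambda$ \emph{almost $\mu$-closed} if $\lambda_0^\mu\leq\lambda$ for all $\lambda_0<\lambda$. These cardinals form a closed unbounded class, which contains every $\lambda\geq2^\mu$ if the singular cardinal hypothesis (SCH) holds. Vasey showed that, for a suitable $\mu$, stability in a large almost $\mu$-closed cardinal depends only on its cofinality. Our main theorem shows that for modules no hypothesis on the class is needed.

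\begin{theorem}\label{main}
(Theorems \ref{dichotomy} and \ref{spectrum}) Let $\K$ be an AEC of modules. There is a cardinal $\mu<\beth_{(2^{\mathrm{LS}(\K)})^+}$ such that exactly one of the following holds.
\begin{enumerate}[(1)]
\item For every sufficiently large $\lambda$, there are $2^\lambda$ Galois types over some model of cardinality $\lambda$.
\item $\K$ is $\lambda$-stable whenever $\lambda^\mu=\lambda$. Moreover, there is a set $\Theta$ of regular cardinals $\leq\mu$ such that, for all sufficiently large almost $\mu$-closed $\lambda$,
\[
\K\text{ is $\lambda$-stable}\quad\Longleftrightarrow\quad\cf\lambda\notin\Theta.
\]
\end{enumerate}
Case (2) holds if and only if $\K$ has unique free extensions (Definition \ref{def-ufe}).
\end{theorem}

For a first-order theory, $\Theta$ is an initial segment of the regular cardinals. For AECs of modules there is no restriction at all.

\begin{theorem}\label{main2}
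(Theorem \ref{realize}) Every set of regular cardinals is the set $\Theta$ of some stable AEC of modules.
\end{theorem}

For instance, there is in ZFC an AEC of modules that is stable in all large strong limit cardinals of cofinality $\aleph_0$ and unstable in those of cofinality $\aleph_1$. Our examples do not have amalgamation. The two theorems combine into a classification.

\begin{corollary}
Assume SCH. Up to a set of cardinals, the stability spectra of AECs of modules are exactly the empty class and the classes $\{\lambda\mid\cf\lambda\notin\Theta\}$, where $\Theta$ is a set of regular cardinals.
\end{corollary}

We then return to the lattice $\mathscr L_R$. Part (2) of the next theorem settles the question left open in \cite[Remark 5.6]{hmp}.

\begin{theorem}\
\begin{enumerate}[(1)]
\item (Corollary \ref{lattice-cor}) Every positive syntactic element of $\mathscr L_R$ is stable.
\item (Corollary \ref{lattice-cor}) The element of $\mathscr L_{\mathbb Z}$ constructed in \cite[Theorem 5.5]{hmp} is unstable.
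\item (Theorem \ref{semisimple}) All elements of $\mathscr L_R$ are stable if and only if $R$ is semisimple.
\end{enumerate}
\end{theorem}

The proofs rest on the notion of a \emph{free extension} $M\fr N$: the inclusion is elementary for a suitable infinitary logic, and this logic cannot tell $N$ from $M\oplus N/M$. Every module is a free extension of a small one, and free extensions can be pushed out along homomorphisms without leaving the AEC. This replaces amalgamation. To do without tameness, we regard a strong embedding $A\to B$ as a single module and twist it by homomorphisms defined on all of $A$. The automorphisms that we use to identify two types are then defined on the whole domain of the types.

As in \cite{ps}, we build on the infinitary axiomatization of AECs by Shelah and Villaveces \cite{sv} and on Shelah's infinitary $\mathrm{pp}$-formulas \cite{sh977}. We prove what we need about both. Free extensions are modelled on the description of non-forking by pushouts and direct sums in the first-order theory of modules \cite{prest}. Counting types by isomorphism types of small submodules follows \cite[Theorem 4.38]{hmp}, and producing many types from a tree is the classical method of \cite{shc}.

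Section 2 fixes notation and relates AECs to back-and-forth equivalence. Section 3 develops free extensions. Theorem \ref{main} is proved in Section 4 and Theorem \ref{main2} in Section 5. Section 6 is about $\mathscr L_R$.

\section{Preliminaries and basic results}

Rings have an identity and modules are left modules. Until the end of Section 4 we fix a ring $R$ and an AEC $\K=(\bK,\sleq)$ in the language of $R$-modules whose members are $R$-modules. We put $\kappa=\mathrm{LS}(\K)\geq|R|+\aleph_0$.

\subsection{Pairs and types}

We refer to \cite{baldwin} or \cite[\S2]{hmp} for the axioms of an AEC. We use the standard fact that the chain axioms, including smoothness, also hold for directed unions.

For $A\sleq B$ and $b\in B$, the Galois type $\gtp(b/A;B)$ is defined as in \cite{hmp}. Thus two elements have the same type over $A$ if and only if their ambient models are joined by a finite zigzag of strong embeddings that fix $A$ and match the distinguished elements. We write $\mathcal S(A)$ for the set of types over $A$. For $\lambda\geq\kappa$, the class is \emph{$\lambda$-stable} if $|\mathcal S(A)|\leq\lambda$ for all $A\in\bK$ of cardinality $\lambda$. It is \emph{stable} if this holds for unboundedly many $\lambda$.

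\begin{definition}
A \emph{pair} is a homomorphism of $R$-modules $P=(e:A\to B)$. We call $A$ its \emph{base} and $B$ its \emph{top}. The pair is \emph{strong} if $A,B\in\bK$ and $e$ is a strong embedding.
\end{definition}

Pairs are the modules over the ring of triangular $2\times2$ matrices over $R$. Subpairs, direct sums, quotients and pushouts are computed separately on bases and tops. We write $M'\oplus_MN$ for the pushout of $M\to M'$ and $M\to N$.

If $P=(e:A\to B)$ is strong and $b\in B$, we write $\gtp(b;P)\in\mathcal S(A)$ for the type obtained by identifying $A$ with $e(A)$. A strong embedding $u:A'\to A$ induces a restriction map $u^*:\mathcal S(A)\to\mathcal S(A')$, given by replacing $e$ with $eu$. Suppose that $P\leq P'$ are strong pairs, and that the inclusion $u$ of bases and the inclusion of tops are both strong. Then
\begin{equation}\label{restrict}
u^*\gtp(b;P')=\gtp(b;P)\qquad\text{for $b$ in the top of $P$.}
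\end{equation}

\subsection{Back-and-forth equivalence}

The definitions in this subsection, and all of Section 3, apply both to $R$-modules and to pairs. A \emph{tuple} is a sequence of length less than $\kappa^+$.

\begin{definition}
By recursion on the ordinal $\beta$, let $(M,\bar a)\equiv_\beta(N,\bar b)$ mean that $\bar a$ and $\bar b$ satisfy the same linear equations, and that for every $\gamma<\beta$ and every tuple $\bar c$ from $M$ there is $\bar d$ from $N$ with $(M,\bar a\bar c)\equiv_\gamma(N,\bar b\bar d)$, and conversely.
\end{definition}

The following is standard and is proved by induction on $\beta$.

\begin{fact}\label{ef}
The relation $\equiv_\beta$ is an equivalence relation with at most $\beth_{\beta+1}(\kappa)$ classes, and it gets finer as $\beta$ grows. It is preserved when both tuples are replaced by the same linear combinations of their entries. If $(M,\bar a)\equiv_\beta(M',\bar a')$ and $(N,\bar b)\equiv_\beta(N',\bar b')$, then $(M\oplus N,\bar a\bar b)\equiv_\beta(M'\oplus N',\bar a'\bar b')$.
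\end{fact}

The next lemma is a form of the theorem of Shelah and Villaveces \cite{sv}, which refines work of Kueker \cite{kueker}.

\begin{lemma}\label{sv}
There is an ordinal $\rho<(2^\kappa)^+$ with the following property. If $M\in\bK$ and $M\equiv_{\rho+2}N$, then $N\in\bK$. If in addition $(M,\bar a)\equiv_\rho(N,\bar b)$ and $\bar a$ enumerates a strong submodel of $M$, then $\bar b$ enumerates a strong submodel of $N$.
\end{lemma}

\begin{proof}
Call a sequence $(N_0,\dots,N_n)$, $n\geq1$, of members of $\bK$ of cardinality $\leq\kappa$ \emph{bad} if $N_0\leq\dots\leq N_n$, $N_i\sleq N_{i+2}$ whenever $i+2\leq n$, and $N_0\not\sleq N_1$. A bad sequence cannot be extended forever. Indeed, the even and the odd terms would be $\sleq$-chains with the same union, and coherence would give $N_0\sleq N_1$. So extension by one term is well-founded on the isomorphism types of bad sequences. There are at most $2^\kappa$ such types, so some limit ordinal $\rho<(2^\kappa)^+$ exceeds all their ranks.

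For any module $N$, call $N_0\leq N$ \emph{$\beta$-good} if $N_0\in\bK$, $|N_0|\leq\kappa$, and for all $\gamma<\beta$ every tuple from $N$ lies in a $\gamma$-good $N_1\leq N$ with $N_0\sleq N_1$. We note three facts.
\begin{enumerate}[(a)]
\item If $N\in\bK$, then its strong submodels of cardinality $\leq\kappa$ are $\beta$-good for all $\beta$.
\item The property of enumerating a $\beta$-good submodule is preserved by $\equiv_{2\cdot\beta}$. This follows by induction, as each step of the definition takes two back-and-forth moves. Note that $2\cdot\rho=\rho$.
\item If $N_0\leq N_1$ are $\rho$-good in $N$, then $N_0\sleq N_1$.
\end{enumerate}
For (c), it suffices to show that a bad sequence $(N_0,\dots,N_n)$ of submodules of $N$ whose last two terms are $\beta$-good has rank at least $\beta$. Given $\gamma<\beta$, choose a $\gamma$-good $N_{n+1}\supseteq N_n$ with $N_{n-1}\sleq N_{n+1}$. By induction the longer sequence has rank at least $\gamma$, as required.

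Now let $M\in\bK$ and $M\equiv_{\rho+2}N$. By (a) and (b), every tuple from $N$ lies in a $\rho$-good submodule. By (c), these submodules form a directed $\sleq$-system with union $N$. Hence $N\in\bK$ and they are all strong in $N$. The last assertion follows from (a) and (b).
\end{proof}

We fix such a $\rho$ and put
\[
\alpha=\rho+\omega,\qquad\nu=\beth_\alpha(\kappa),\qquad\mu=2^\nu.
\]
Then $\alpha<\nu$ and $\mu<\beth_{(2^\kappa)^+}$. This is the cardinal $\mu$ of Theorem \ref{main}.

\begin{definition}
We write $M\equiv N$ if $M\equiv_\beta N$ for all $\beta<\alpha$. We write $M\el N$ if $M\leq N$ and $(M,\bar a)\equiv_\beta(N,\bar a)$ for all $\beta<\alpha$ and all tuples $\bar a$ from $M$.
\end{definition}

The relation $\equiv$ has at most $\mu$ classes. The relation $\el$ is transitive, implies $\equiv$, and is preserved by adding the same direct summand to both sides.

\begin{corollary}\label{transfer}
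Let $P$ be a strong pair.
\begin{enumerate}[(1)]
\item If $P\equiv P'$, then $P'$ is strong.
\item If $P\el P'$, then the inclusions of bases and of tops are strong.
\item If $P$ belongs to a directed $\el$-system with union $P'$, then $P'$ is strong and the conclusion of (2) holds.
\end{enumerate}
In particular, \eqref{restrict} applies in (2) and (3).
\end{corollary}

\begin{proof}
Membership in the base or the top of a pair is expressed by a linear equation. So a back-and-forth equivalence between pairs restricts to their bases and to their tops.

For (1), let $P=(e:A\to B)$ and $P'=(e':A'\to B')$. Then $e'$ is injective, and $A',B'\in\bK$ by Lemma \ref{sv}. Let $\bar a'$ enumerate a strong submodel of $A'$, and choose $\bar a$ with $(P,\bar a)\equiv_\rho(P',\bar a')$. By Lemma \ref{sv}, $\bar a$ enumerates a strong submodel of $A$. So $e\bar a$ enumerates one of $B$, and $e'\bar a'$ enumerates one of $B'$. By smoothness, $e'$ is strong.

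For (2), Lemma \ref{sv} shows that every strong submodel of cardinality $\leq\kappa$ of the base or top of $P$ is strong in the base or top of $P'$. Again we apply smoothness. Part (3) follows from (1), (2) and the axioms for directed unions.
\end{proof}

\section{Free extensions}

\subsection{Local splitting and pushouts}

We consider submodules for which a complement can be built one tuple at a time.

\begin{definition}
Let $M\leq N$.
\begin{enumerate}[(1)]
\item A tuple $\bar z$ from $N$ is \emph{$\beta$-split over $M$} if $\langle\bar z\rangle\cap M=0$ and, for every $\gamma<\beta$ and every tuple $\bar y$ from $N$, there is $\bar y'$ congruent to $\bar y$ modulo $M$ such that $\bar z\bar y'$ is $\gamma$-split over $M$.
\item $M$ is \emph{locally split} in $N$, written $M\ls N$, if the empty tuple is $\beta$-split over $M$ for all $\beta<\alpha$.
\item $N$ is a \emph{free extension} of $M$, written $M\fr N$, if $M\ls N$ and $M\el N$.
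\item $M$ \emph{absorbs} a module $D$ if $M\el M\oplus D$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{basic}\
\begin{enumerate}[(1)]
\item If $M$ absorbs $D$, then so does every $M\oplus E$, and so does every $M'\equiv M$.
\item If $M\ls N$, then $N\equiv M\oplus N/M$. Moreover, $M\fr N$ if and only if $M$ absorbs $N/M$.
\item If $M\fr N$ and $N$ absorbs $D$, then $M\fr N\oplus D$. In particular $N\fr N\oplus D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first assertion follows from Fact \ref{ef}. For the second, given $\bar a'$ from $M'$ and $\beta<\alpha$, choose $\bar a$ from $M$ with $(M',\bar a')\equiv_\beta(M,\bar a)$. Then
\[
(M',\bar a')\equiv_\beta(M,\bar a)\equiv_\beta(M\oplus D,\bar a)\equiv_\beta(M'\oplus D,\bar a').
\]

(2) Let $\pi:N\to N/M$ be the projection. We show by induction on $\beta$ that
\[
(N,\bar m\,\bar z)\equiv_\beta(M\oplus N/M,\ \bar m\,\pi(\bar z))
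\]
whenever $\bar m$ is from $M$ and $\bar z$ is $\beta$-split over $M$. The two sides satisfy the same equations because $\langle\bar z\rangle\cap M=0$. Let $\gamma<\beta$. Every tuple from $N$ has the form $\bar m'+\bar y'$, with $\bar m'$ from $M$ and $\bar z\bar y'$ $\gamma$-split. Every tuple from $M\oplus N/M$ has the form $\bar m'+\pi(\bar y')$ for such $\bar m'$ and $\bar y'$. By the induction hypothesis and Fact \ref{ef}, each of these two tuples is an answer to the other. Taking $\bar z$ empty gives both assertions.

(3) If $\bar z$ is $\beta$-split over $M$ in $N$ and $\bar d$ is a tuple from $D$ of the same length, then $\bar z+\bar d$ is $\beta$-split over $M$ in $N\oplus D$, by induction on $\beta$. So $M\ls N\oplus D$, and $M\el N\el N\oplus D$. Finally $N\fr N$, as tuples of zeros are $\beta$-split over $N$.
\end{proof}

The homomorphism in the next lemma need not be injective.

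\begin{lemma}\label{push}
Let $M\ls N$, let $M\to M'$ be a homomorphism, and let $N'=M'\oplus_MN$. Then $M'\ls N'$ and $N'/M'\cong N/M$. If $M'$ absorbs $N/M$, then $M'\fr N'$. In particular, this holds if $M\fr N$ and $M'\equiv M$.
\end{lemma}

\begin{proof}
The canonical map $g:N\to N'$ induces an isomorphism $N/M\cong N'/M'$. Hence $\langle\bar z\rangle\cap M=0$ implies $\langle g\bar z\rangle\cap M'=0$, and every tuple from $N'$ is congruent modulo $M'$ to some $g\bar y$. By induction, $g$ takes tuples that are $\beta$-split over $M$ to tuples that are $\beta$-split over $M'$. The rest follows from Lemma \ref{basic}.
\end{proof}

\subsection{Every module is a free extension of a small one}

Let $\chi$ be a regular cardinal that is large compared with all the objects under discussion. We call an elementary submodel $\fM$ of $(H(\chi),\in)$ \emph{closed} if it includes $(\nu+1)\cup R\cup\{R\}$ and is closed under sequences of length $\nu$. Every $Z\subseteq H(\chi)$ is included in a closed $\fM$ of cardinality at most $(|Z|+2)^\nu$.

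\begin{lemma}\label{small}
If $\fM$ is closed and $N\in\fM$ is a module, then $N\cap\fM\fr N$.
\end{lemma}

\begin{proof}
Let $M=N\cap\fM$. A tuple from $N$ belongs to $\fM$ if and only if it is a tuple from $M$. Also, every member of $\fM$ of cardinality $\leq\nu$ is a subset of $\fM$.

In particular, for $\gamma<\alpha$, each $\equiv_\gamma$-class of tuples from $N$ belongs to $\fM$. So for $\bar a$ from $M$ and $\bar c$ from $N$ there is $\bar c'$ from $M$ with $(N,\bar a\bar c)\equiv_\gamma(N,\bar a\bar c')$. The usual Tarski--Vaught induction gives $M\el N$.

For local splitting we use the formulas of \cite{sh977}. A \emph{$\mathrm{pp}$-formula of rank $\leq\beta$} is either a linear equation or a formula $\exists\bar y\bigwedge\Psi(\bar x,\bar y)$, where $\bar x,\bar y$ are tuples of variables and, for some $\gamma<\beta$, $\Psi$ is a set of $\mathrm{pp}$-formulas of rank $\leq\gamma$. Such a formula $\varphi$ defines a subgroup $\varphi(N)$ of a power of $N$. Up to equivalence there are at most $\beth_{\beta+1}(\kappa)$ formulas of rank $\leq\beta$. We only use ranks below $\alpha$. So there are at most $\nu$ subgroups $\varphi(N)$, and each belongs to $\fM$.

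Call $\bar z$ \emph{$\beta$-optimal} if it satisfies in $N$ every $\mathrm{pp}$-formula of rank $\leq\beta$ that holds of some tuple congruent to $\bar z$ modulo $M$.

\smallskip\noindent\underline{Claim 1.} Every tuple $\bar x$ from $N$ is congruent modulo $M$ to a $\beta$-optimal tuple.

\smallskip\noindent\emph{Proof of Claim 1.} For each $\varphi$ that holds of some tuple congruent to $\bar x$, choose $\bar c_\varphi$ from $M$ with $\bar x\in\bar c_\varphi+\varphi(N)$. These cosets form a subset of $\fM$ of cardinality $\leq\nu$, hence a member of $\fM$. Their intersection is nonempty, so it contains a tuple $\bar x'$ from $M$. Then $\bar x-\bar x'$ is $\beta$-optimal.

\smallskip\noindent\underline{Claim 2.} Every $\beta$-optimal tuple $\bar z$ is $\beta$-split over $M$.

\smallskip\noindent\emph{Proof of Claim 2.} We use induction on $\beta$. Suppose that a linear combination $t(\bar z)$ lies in $M$. By elementarity $t(\bar z)=t(\bar m)$ for some $\bar m$ from $M$. Then $t(\bar z-\bar m)=0$, and optimality gives $t(\bar z)=0$. Thus $\langle\bar z\rangle\cap M=0$.

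Let $\gamma<\beta$ and $\bar y$ be given. Choose a $\gamma$-optimal $\bar z'\bar y'$ congruent to $\bar z\bar y$. Let $\Psi$ be the set of $\mathrm{pp}$-formulas of rank $\leq\gamma$ that it satisfies, and let $\varphi=\exists\bar y\bigwedge\Psi$. Then $\varphi$ holds of $\bar z'$, so it holds of $\bar z$ by optimality, and hence of $\bar z-\bar z'$. The last tuple is from $M$. By elementarity there is $\bar m$ from $M$ such that $(\bar z-\bar z',\bar m)$ satisfies $\Psi$ in $N$. Adding, we see that $(\bar z,\bar y'+\bar m)$ satisfies $\Psi$. It is congruent to $\bar z'\bar y'$, so it is $\gamma$-optimal, and by induction it is $\gamma$-split. This proves Claim 2.

\smallskip\noindent Applying Claim 2 to the empty tuple gives $M\ls N$.
\end{proof}

\section{The stability spectrum}

\subsection{The dichotomy}

\begin{definition}\label{def-ufe}
$\K$ has \emph{unique free extensions} if the following holds. Whenever $S\fr P_0$ and $S\fr P_1$ are strong pairs and $P_0,P_1$ have the same base, then $\gtp(b;P_0)=\gtp(b;P_1)$ for every $b$ in the top of $S$.
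\end{definition}

A single failure of this property can be repeated independently any number of times.

\begin{lemma}\label{ip}
Suppose that $S,P_0,P_1,b$ witness that $\K$ does not have unique free extensions, and let $A$ be the base of $P_0$ and $P_1$. For every $\lambda\geq|A|+\kappa$ there is $\hat A\in\bK$ of cardinality $\lambda$ with $|\mathcal S(\hat A)|=2^\lambda$.
\end{lemma}

\begin{proof}
Let $A_0$ be the base of $S$. By \eqref{restrict}, $A_0\neq A$. For $\eta:\lambda\to2$ and $u\subseteq\lambda$, let $P_{\eta,u}$ be the amalgamated sum over $S$ of the pairs $P_{\eta(i)}$, $i\in u$, with $P_{\eta,\emptyset}=S$. By Lemma \ref{push} and induction, $P_{\eta,u}\fr P_{\eta,u\cup\{i\}}$ for finite $u$. So Corollary \ref{transfer}(3) applies to the union $P_{\eta,\lambda}$ of these pairs.

The base $\hat A$ of $P_{\eta,\lambda}$ is the amalgamated sum of $\lambda$ copies of $A$ over $A_0$. It has cardinality $\lambda$ and does not depend on $\eta$. If $u_i:A\to\hat A$ is the $i$th inclusion, then $u_i$ is strong and
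\[
u_i^*\gtp(b;P_{\eta,\lambda})=\gtp(b;P_{\eta(i)}).
\]
So the types $\gtp(b;P_{\eta,\lambda})$ are pairwise distinct. In any AEC there are at most $2^\lambda$ types over a model of cardinality $\lambda\geq\kappa$.
\end{proof}

\begin{theorem}\label{dichotomy}
The following are equivalent.
\begin{enumerate}[(1)]
\item $\K$ has unique free extensions.
\item $\K$ is $\lambda$-stable whenever $\lambda^\mu=\lambda$.
\item $\K$ is stable.
\item For unboundedly many $\lambda$, there are fewer than $2^\lambda$ types over each model of cardinality $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (3) and (3) implies (4). By Lemma \ref{ip}, (4) implies (1).

Assume (1), and let $A\in\bK$ have cardinality $\lambda=\lambda^\mu$. Let $P$ be a strong pair with base $A$ and let $b$ be in its top. By Lemma \ref{small} there is $S\fr P$ of cardinality $\leq\mu$ containing $b$. By (1), $\gtp(b;P)$ is determined by the base $A_0\subseteq A$ of $S$ together with the isomorphism type of $(S,b)$ over $A_0$. Hence $|\mathcal S(A)|\leq\lambda^\mu\cdot2^\mu=\lambda$.
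\end{proof}

\subsection{Twisting chains}

Let $P$ be a strong pair with base $A$, and suppose that $P$ absorbs a pair $D$ with base $X$. For every homomorphism $g:A\to X$, the map $(1,g):A\to A\oplus X$ is strong, since it is the inclusion followed by an automorphism.

\begin{definition}
Suppose moreover that $X$ is a quotient $A/Z$, with projection $\pi:A\to A/Z$. For $b$ in the top of $P$, the \emph{twist} of $\gtp(b;P)$ by $D$ is
\[
\gtp^D(b;P)=(1,\pi)^*\gtp(b;P\oplus D)\in\mathcal S(A).
\]
\end{definition}

If twisting changes the type, we think of the type as forking over $Z$. We obtain suitable pairs $D$ as follows. Let $P^*\equiv P$ have the same base as $P$, and let $Q\fr P^*$. Then the base of $P^*/Q$ is a quotient of $A$, and $P$ absorbs $P^*/Q$ by Lemma \ref{basic}. We allow $P^*\neq P$ so that one filtration of $A$ can be used for many types at once.

\begin{definition}
Let $\theta$ be a regular cardinal. A \emph{$\theta$-twisting chain} consists of strong pairs $P\equiv P^*$ with the same base, an element $b$ of the top of $P$, and an increasing, not necessarily continuous, chain $(Q_i)_{i<\theta}$ with union $P^*$, such that for all $i<\theta$
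\[
Q_i\fr P^*\quad\text{and}\quad\gtp^{P^*/Q_i}(b;P)\neq\gtp(b;P).
\]
We let $\Theta(\K)$ be the class of those $\theta$ for which there is a $\theta$-twisting chain.
\end{definition}

\begin{lemma}\label{tree}
Suppose that a $\theta$-twisting chain as above is given, and let $\lambda=\lambda^{<\theta}\geq|P^*|+\kappa$. Then there is $\hat A\in\bK$ of cardinality $\lambda$ with $|\mathcal S(\hat A)|\geq\lambda^\theta$.
\end{lemma}

\begin{proof}
Let $A$ be the base of $P$ and let $p=\gtp(b;P)$. For $u\subseteq{}^\theta\lambda$, let $\hat P_u$ be the direct sum of copies $\iota_\eta P^*$ of $P^*$, $\eta\in u$, modulo the relations
\[
\iota_\eta x=\iota_\zeta x\qquad(i<\theta,\ x\in Q_i,\ \eta\restriction i=\zeta\restriction i).
\]
Suppose that $u$ is finite and nonempty and $\zeta\notin u$. Let $i$ be the largest ordinal such that $\zeta\restriction i=\zeta'\restriction i$ for some $\zeta'\in u$. Then
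\begin{equation}\label{step}
\hat P_{u\cup\{\zeta\}}=\hat P_u\oplus_{Q_i}P^*,
\end{equation}
where $Q_i$ maps to $\hat P_u$ by $\iota_{\zeta'}$. So the pair $\hat P$ corresponding to $u={}^\theta\lambda$ is the directed union of the $\hat P_u$ with $u$ finite.

Let $\hat A$ be the base of $\hat P$. Then $|\hat A|\leq|P^*|\cdot\lambda^{<\theta}=\lambda$. The base of $Q_0$ is not all of $A$, since otherwise twisting by $P^*/Q_0$ would not change $p$. As there are $\lambda$ choices for $\eta(0)$, we get $|\hat A|=\lambda$.

Fix $\eta$. Let $D_\eta=\hat P/\iota_\eta P^*$, and for finite $u\ni\eta$ let $D_u=\hat P_u/\iota_\eta P^*$. By \eqref{step}, $P\oplus D_{u\cup\{\zeta\}}$ is a pushout of $Q_i\fr P^*$ along a homomorphism $Q_i\to P\oplus D_u$. Starting from $D_{\{\eta\}}=0$ and using $Q_i\equiv P$, Lemma \ref{push} and induction give $P\oplus D_u\fr P\oplus D_{u\cup\{\zeta\}}$. So Corollary \ref{transfer}(3) applies to the union $P\oplus D_\eta$.

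Let $\nabla:\hat A\to A$ be the map with $\nabla\iota_\zeta=1$ for all $\zeta$. Then
\[
h_\eta:\hat A\longrightarrow A\oplus\hat A/\iota_\eta A,\qquad a\longmapsto(\nabla a,\ a+\iota_\eta A)
\]
is an isomorphism onto the base of $P\oplus D_\eta$. In particular $\hat A\in\bK$. Put
\[
q_\eta=h_\eta^*\gtp(b;P\oplus D_\eta)\in\mathcal S(\hat A).
\]
The map $h_\eta\iota_\eta$ is the inclusion of the first summand. So $\iota_\eta:A\to\hat A$ is strong and $\iota_\eta^*q_\eta=p$.

Now let $\zeta\neq\eta$, and let $i$ be the first place where they differ. Then $\iota_\zeta$ induces an isomorphism $P^*/Q_i\cong D_{\{\eta,\zeta\}}$. Under it, $h_\eta\iota_\zeta$ becomes the map $(1,\pi)$ in the definition of the twist by $P^*/Q_i$. Hence, by \eqref{restrict},
\[
\iota_\zeta^*q_\eta=\gtp^{P^*/Q_i}(b;P)\neq p=\iota_\zeta^*q_\zeta.
\]
So the types $q_\eta$ are pairwise distinct.
\end{proof}

\subsection{Counting twisted types}

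In this subsection we assume that $\K$ has unique free extensions. We show that twisting by $P^*/Q$ produces at most $(|Q|+2)^\mu$ types. Uniqueness is used through the following lemma.

\begin{lemma}\label{invariant}
Let $S\fr T$ be strong pairs and let $b$ be in the top of $S$. If $\sigma$ is an automorphism of the base of $T$ that fixes the base of $S$ pointwise, then $\sigma^*\gtp(b;T)=\gtp(b;T)$.
\end{lemma}

\begin{proof}
Let $T=(e:A\to B)$ and $T'=(e\sigma:A\to B)$. Then $S$ is a subpair of $T'$, and $(\sigma,1):T'\to T$ is an isomorphism over $S$. So $S\fr T'$, and $\gtp(b;T')=\gtp(b;T)$.
\end{proof}

First we show that $Q$ can be replaced by a small subpair.

\begin{lemma}\label{shrink}
Let $P\equiv P^*$ be strong pairs with the same base $A$, let $b$ be in the top of $P$, and let $Q\fr P^*$. Let $\fM$ be closed, with $P,P^*,Q,b\in\fM$. Put $D=P^*/Q$ and $D_0=P^*/(Q\cap\fM)$. Then $P$ absorbs $D_0$, and
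\[
\gtp^{D_0}(b;P)=\gtp^D(b;P).
\]
\end{lemma}

\begin{proof}
Let $E=(P^*\cap\fM)/(Q\cap\fM)$. This is a subpair of $D_0$. By elementarity, the natural map $D_0\to D$ identifies $E$ with $D\cap\fM$. So $E\fr D$ by Lemma \ref{small}. Let $D'=D\oplus_ED_0$. We claim that
\begin{equation}\label{two}
P\oplus D\fr P\oplus D'\quad\text{and}\quad P\oplus D_0\fr P\oplus D'.
\end{equation}
The first inclusion is the pushout of $P^*\cap\fM\fr P^*$ along $P^*\cap\fM\to E\to P\oplus D$, and $P\oplus D\equiv P\equiv P^*\cap\fM$. The second is the pushout of $E\fr D$ along $E\to P\oplus D_0$. Here $D/E$ is absorbed by $E$, hence, by Lemma \ref{basic}(1), successively by $D$, $P\oplus D$, $P$ and $P\oplus D_0$. So Lemma \ref{push} applies in both cases, and \eqref{two} holds.

Since $P\el P\oplus D$, it follows that $P\el P\oplus D'$. Together with the second half of \eqref{two}, this gives $P\el P\oplus D_0$.

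Let $X'$ be the base of $D'$ and let $q=\gtp(b;P\oplus D')$. Let $g,g_0:A\to X'$ be the projections onto the bases of $D$ and $D_0$, followed by their inclusions in $X'$. By \eqref{two} and \eqref{restrict}, the two twists are $(1,g)^*q$ and $(1,g_0)^*q$.

The maps $g$ and $g_0$ agree on $A\cap\fM$, because $D$ and $D_0$ were glued along $E$. Hence the automorphism
\[
\sigma(a,x)=(a,\ x+ga-g_0a)
\]
of $A\oplus X'$ fixes $A\cap\fM$ pointwise. This module is the base of $P\cap\fM$, and $P\cap\fM\fr P\oplus D'$ by Lemmas \ref{small} and \ref{basic}(3). So $\sigma^*q=q$ by Lemma \ref{invariant}. As $\sigma\circ(1,g_0)=(1,g)$, the two twists are equal.
\end{proof}

In the next lemma the bases of $S$ and $S'$ may be different submodules of $A$. They need only be matched on $Z$.

\begin{lemma}\label{compare}
Let $P,P'$ be strong pairs with the same base $A$, and let $S\fr P$ and $S'\fr P'$. Let $\tau:S\to S'$ be an isomorphism that is the identity on a submodule $Z$ of the base of $S$. If $P$ absorbs a pair $D$ with base $A/Z$, then so does $P'$, and
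\[
\gtp^D(b;P)=\gtp^D(\tau b;P')\qquad\text{for $b$ in the top of $S$.}
\]
\end{lemma}

\begin{proof}
Let $T$ be the pushout obtained by gluing $P$ and $P'$ along $\tau$; in it, $b$ is identified with $\tau b$. By Lemma \ref{push}, $T$ is a free extension of the images of $P$ and of $P'$. So $T$ and $P'$ absorb $D$. Let $C$ be the base of $T$, and let $\iota,\iota':A\to C$ be the embeddings coming from $P$ and $P'$. They agree on $Z$. So $\iota-\iota'=\delta\pi$, where $\pi:A\to A/Z$ is the projection and $\delta:A/Z\to C$ is a homomorphism.

Let $q=\gtp(b;T\oplus D)$. The images of $P\oplus D$ and $P'\oplus D$ are $\el$-subpairs of $T\oplus D$. By \eqref{restrict},
\[
\gtp^D(b;P)=(\iota,\pi)^*q\quad\text{and}\quad\gtp^D(\tau b;P')=(\iota',\pi)^*q.
\]
The automorphism $\sigma(c,x)=(c+\delta x,x)$ of $C\oplus A/Z$ fixes $C$ pointwise, and $T\fr T\oplus D$. So $\sigma^*q=q$ by Lemma \ref{invariant}. As $\sigma\circ(\iota',\pi)=(\iota,\pi)$, the two twists are equal.
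\end{proof}

\begin{theorem}\label{spectrum}
Assume that $\K$ is stable. Then every member of $\Theta(\K)$ is at most $\mu$. For every sufficiently large almost $\mu$-closed $\lambda$, the class $\K$ is $\lambda$-stable if and only if $\cf\lambda\notin\Theta(\K)$.
\end{theorem}

\begin{proof}
By Theorem \ref{dichotomy}, $\K$ has unique free extensions. Suppose that $\theta\in\Theta(\K)$ and $\theta>\mu$. A large strong limit cardinal $\lambda$ of cofinality $\theta$ satisfies $\lambda^\mu=\lambda^{<\theta}=\lambda<\lambda^\theta$, and so Lemma \ref{tree} contradicts Theorem \ref{dichotomy}. This proves the first assertion.

Choose a twisting chain for each member of the set $\Theta(\K)$. Let $\lambda\geq\kappa$ be almost $\mu$-closed and at least as large as all the pairs in these chains. Put $\theta=\cf\lambda$.

Suppose that $\theta\in\Theta(\K)$. Then $\theta\leq\mu$. Sequences in $\lambda$ of length less than $\theta$ are bounded, so $\lambda^{<\theta}=\lambda$. By Lemma \ref{tree}, $\K$ is not $\lambda$-stable.

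Suppose that $\theta\notin\Theta(\K)$. If $\lambda^\mu=\lambda$, we are done by Theorem \ref{dichotomy}. So we may assume that $\lambda_0^\mu<\lambda$ for all $\lambda_0<\lambda$. Toward a contradiction, let $A\in\bK$ have cardinality $\lambda$ and let $p_k=\gtp(b_k;P_k)$, $k<\lambda^+$, be distinct types over $A$, with $|P_k|=\lambda$. Since $\equiv$ has at most $\mu$ classes, we may assume that all $P_k$ are equivalent to $P^*=P_0$.

Choose an increasing chain $(\fM_i)_{i<\theta}$ of closed models of cardinality less than $\lambda$ such that $P^*\in\fM_0$ and every element of $P^*$ lies in some $\fM_i$. This is possible because $\theta=\cf\lambda$ and $\lambda_0^\nu<\lambda$ for $\lambda_0<\lambda$. Let $Q_i=P^*\cap\fM_i$. By Lemma \ref{small}, $Q_i\fr P^*$.

There is no $\theta$-twisting chain, so for each $k$ there is $i<\theta$ such that twisting by $P^*/Q_i$ does not change $p_k$. We may assume that the same $i$ works for all $k$. Writing $Q=Q_i$, we have
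\[
p_k=\gtp^{P^*/Q}(b_k;P_k)\qquad\text{for all }k<\lambda^+.
\]
For each $k$ choose a closed $\mathfrak N_k$ of cardinality $\leq\mu$ with $P_k,P^*,Q,b_k\in\mathfrak N_k$. Let $S_k=P_k\cap\mathfrak N_k$, so that $S_k\fr P_k$. Since $|Q|^\mu\leq\lambda$, we may assume that $Q\cap\mathfrak N_k$ is one and the same pair $Q'$ for all $k$. Let $Z$ be its base. Then $Z$ is contained in the base $A\cap\mathfrak N_k$ of each $S_k$. Since $2^\mu\leq\lambda$, there are $k\neq l$ and an isomorphism $S_k\to S_l$ that is the identity on $Z$ and takes $b_k$ to $b_l$. By Lemmas \ref{shrink} and \ref{compare},
\[
p_k=\gtp^{P^*/Q'}(b_k;P_k)=\gtp^{P^*/Q'}(b_l;P_l)=p_l,
\]
a contradiction.
\end{proof}

This completes the proof of Theorem \ref{main}. The proof leaves two points open.

\begin{question}
Can the threshold in ``sufficiently large'' be bounded explicitly in terms of $\mathrm{LS}(\K)$? If SCH fails, what determines stability in the cardinals that are not almost $\mu$-closed?
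\end{question}

\section{Every set of cofinalities occurs}

Fix an infinite regular cardinal $\theta$. We construct an AEC $\K_\theta$ in which types correspond, apart from few exceptions, to elements of an inverse limit over an index set of cofinality $\theta$. A type must not remember a bounded part of such an element, since this would cause instability at smaller cofinalities. We arrange that bounded parts can be erased by finite zigzags.

\subsection{The class}

Let $I$ be the ordinal $\theta\cdot\theta$, divided into the \emph{blocks} $[\theta\cdot\xi,\theta\cdot(\xi+1))$, $\xi<\theta$. A \emph{long state} is an initial segment $\theta\cdot\xi$ of $I$ with $0<\xi<\theta$. For the nonempty finite sets $F\subseteq I$, choose pairwise disjoint infinite sets $Y_F$, with $Y_F$ inside the block of $\max F$. This is possible because there are $\theta$ sets $F$ and each block has cardinality $\theta$. A \emph{short state} is a set $s_F=F\cup Y_F$.

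All states are bounded in $I$. If $t$ is long and $F\subseteq t$, then $s_F\subseteq t$. No short state contains another short state, and hence no short state contains a long one. Write $s\trianglelefteq s'$ if $s=s'$, or if $s$ is short, $s'$ is long and $s\subseteq s'$. This is a partial order whose chains have at most two elements, and
\begin{equation}\label{states}
s\trianglelefteq s'',\quad s'\trianglelefteq s'',\quad s\subseteq s'\quad\Longrightarrow\quad s\trianglelefteq s'.
\end{equation}

Let $\Gamma_\theta$ be the quiver whose representations $M$ over $\mathbb F_2$ consist of vector spaces $V_k(M)$, $L_k(M)$ for $k\in I$ and $W_{jk}(M)$ for $j<k$ in $I$, with linear maps
\[
L_k\to V_k,\qquad W_{jk}\to V_j,\qquad W_{jk}\to V_k.
\]
We identify a representation with the direct sum of its spaces. It is then a module over the path algebra of $\Gamma_\theta$ with an identity adjoined, a ring $R$ of cardinality $\theta$. Its submodules are its subrepresentations, and its cyclic submodules are finite.

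\begin{definition}\label{marked}
Let $M$ be a representation of $\Gamma_\theta$.
\begin{enumerate}[(1)]
\item $M$ is \emph{plain} if all $L_k$ are zero, all maps $W_{jk}\to V_k$ are bijective, and the induced maps $f_{jk}:V_k\to V_j$ form an inverse system. An element of its inverse limit is a \emph{thread} of $M$.
\item $M$ is \emph{marked} if all $L_k$ are nonzero, the set $s(M)=\{k\mid\dim L_k\geq2\}$ is a state, and the following condition holds. For $k\notin s(M)$, let $y_k(M)\in V_k$ be the image of the nonzero vector of $L_k$. Then for $j<k$ outside $s(M)$,
\begin{equation}\label{link}
\text{every $w\in W_{jk}$ that maps to $y_k(M)$ also maps to $y_j(M)$.}
\end{equation}
\end{enumerate}
The members of $\K_\theta$ are the nonzero representations that are plain or marked. We put $A\sleq B$ if $A\leq B$ and either $A$ is plain, or both are marked and $s(A)\trianglelefteq s(B)$.
\end{definition}

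\begin{lemma}
$\K_\theta$ is an AEC with L\"owenheim--Skolem number $\theta$.
\end{lemma}

\begin{proof}
A member with a marked submodule is marked. So $\sleq$ is a partial order, and coherence follows from \eqref{states}. The union of a chain of plain modules is plain. Any other $\sleq$-chain is eventually marked with a constant state, and its union is marked with that state. This gives the chain axioms.

A subset $Z$ of a plain module lies in a plain submodule of cardinality at most $|Z|+\theta$. In a marked module $B$, take the submodule generated by $Z$, the spaces $L_k$ for $k\notin s(B)$, and two independent vectors of $L_k$ for each $k\in s(B)$. It is marked with the same state.
\end{proof}

For a state $s$, let $E_s$ be the representation with $L_k=\mathbb F_2^2$ for $k\in s$ and all other spaces zero. If $B$ is marked and $s(B)\trianglelefteq s$, then $B\oplus E_s$ is marked with state $s$, and $B\sleq B\oplus E_s$. Every submodule of $B\oplus E_s$ that contains $E_s$ and the spaces $L_k$, $k\notin s$, is marked with state $s$, and so is strong.

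\subsection{Its types}

\begin{proposition}\label{count}
Let $A\in\K_\theta$. If $A$ is marked, then $|\mathcal S(A)|\leq|A|+\theta$. If $A$ is plain and has $\tau$ threads, then $\tau\leq|\mathcal S(A)|\leq\tau+|A|+\theta$.
\end{proposition}

\begin{proof}
Let $A\sleq B$ and $x\in B$. Call the isomorphism type of $(A+Rx,x)$ over $A$ the \emph{diagram} of $x$. Since $Rx$ is a finite representation, there are at most $|A|+\theta$ diagrams. There are $\theta$ states.

Suppose that $A$ is marked, and let $s=s(B)$. Then $L_k(A)=L_k(B)$ for $k\notin s$, so $(A+Rx)\oplus E_s\sleq B\oplus E_s$. Thus the type of $x$ is determined by $s$ and the diagram.

From now on let $A$ be plain, with maps $f_{jk}$. We may assume that $B$ is marked with a long state $t$. Indeed, if $B$ has a short state, add $E_t$ for a suitable $t$. If $B$ is plain, add $E_t$ and, for every $k$, a new vector of $L_k$ mapping to a new basis vector of $V_k$; then \eqref{link} holds vacuously. Write $y_k=y_k(B)$. Applying \eqref{link} to elements of $W_{jk}(A)$ gives
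\begin{equation}\label{down}
j<k\text{ outside $t$ and }y_k\in A\quad\Longrightarrow\quad y_j=f_{jk}(y_k)\in A.
\end{equation}

\smallskip\noindent\underline{Claim.} For every long state $t'\supseteq t$, the type of $x$ is realized in a model with state $t'$ that has the same submodule $A+Rx$ and the same $y_k$ for $k\notin t'$.

\smallskip\noindent\emph{Proof of the Claim.} Say that an index \emph{occurs in $x$} if it is a subscript of a nonzero space of $Rx$. Choose a nonempty finite $F\subseteq t$ containing all indices in $t$ that occur in $x$. Let $J=t\setminus s_F$ and let $m=\min(I\setminus t)$.

Extend $B\oplus E_{s_F}$ to $B^+$ by adding a new basis vector $\ell_j$ to $L_j$ for each $j\in J$. If $y_m\in A$, let $\ell_j$ map to $f_{jm}(y_m)$. Otherwise, let it map to a new basis vector of $V_j$. The spaces whose subscripts are all outside $t$ are unchanged, so $B^+$ is marked with state $t$, and $B\sleq B^+$.

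Let $B^-\leq B^+$ be generated by $A$, $x$, $E_{s_F}$, the vectors $\ell_j$, and the spaces $L_k(B)$ for $k\notin t$. Then $L_k(B^-)$ has dimension at least two for $k\in s_F$ and dimension one otherwise. We check \eqref{link} for $j<k$ outside $s_F$. If $j\notin t$, it is inherited from $B$. If $j\in J$, then $j$ does not occur in $x$, so $W_{jk}(B^-)=W_{jk}(A)$. We must therefore show that $y_k(B^-)\in A$ implies $y_j(B^-)=f_{jk}(y_k(B^-))$. If $y_m\notin A$, then no $y_k(B^-)$ lies in $A$, by \eqref{down} and the construction. If $y_m\in A$, the equality follows from $f_{jk}f_{km}=f_{jm}$ when $k<m$, from the definition when $k=m$, and from \eqref{down} when $k>m$.

So $B^-$ is marked with state $s_F$. The zigzag $B\sleq B^+\succcurlyeq B^-\sleq B^-\oplus E_{t'}$ proves the Claim.

\smallskip By the Claim and \eqref{down}, we may assume that $t$ contains all indices that occur in $x$, and that either all or none of the $y_k$, $k\notin t$, lie in $A$. In the first case they form a final segment of a thread of $A$. The type of $x$ is realized in
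\[
\Bigl(A+Rx+\sum_{k\notin t}R\,L_k(B)\Bigr)\oplus E_t.
\]
Since $V_k(A+Rx)=V_k(A)$ for $k\notin t$, this model with the element $x$ is determined over $A$ by $t$, the diagram of $x$, which of the two cases holds, and in the first case the thread. This gives the upper bound.

For the lower bound, let $(a_k)_{k\in I}$ be a thread. Add to $A$ one vector in each $L_k$, mapping to $a_k$, and add $E_t$ for a long state $t$. The result is a marked model $B$ with $y_k(B)=a_k$ for $k\notin t$. Consider the type of a nonzero $x\in L_0(B)$. Every model in a zigzag starting from $(B,x)$ has $L_0\neq0$, and so is marked. A strong embedding $B'\to B''$ of marked models takes $y_k(B')$ to $y_k(B'')$ for all $k$ outside the bounded set $s(B'')$. Hence two threads that give the same type agree on a final segment of $I$, and so are equal.
\end{proof}

\begin{theorem}\label{realize}
For every set $\Theta$ of infinite regular cardinals, there are an infinite ring $R$ and an AEC $\K$ of $R$-modules such that, for every almost $|R|$-closed $\lambda$, the class $\K$ is $\lambda$-stable if and only if $\cf\lambda\notin\Theta$.
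\end{theorem}

\begin{proof}
For $\Theta=\emptyset$, take the vector spaces over $\mathbb Q$. Next consider $\K_\theta$, and let $\lambda$ be almost $\theta$-closed, so that $\lambda>\theta$.

Suppose that $\cf\lambda=\theta$. For $k$ in the $\xi$th block, let $V_k$ have basis ${}^\xi\lambda$, and let $f_{jk}$ be given by restriction of sequences. This defines a plain module of cardinality $\lambda^{<\theta}=\lambda$ with at least $\lambda^\theta>\lambda$ threads. By Proposition \ref{count}, $\K_\theta$ is not $\lambda$-stable.

Suppose that $\cf\lambda\neq\theta$, and let $A$ be plain of cardinality $\lambda$. Write $A$ as an increasing union of plain submodules $A_i$, $i<\cf\lambda$, of cardinality less than $\lambda$. For a thread $(a_k)$, the least $i$ with $a_k\in A_i$ is a nondecreasing function of $k$. It is bounded, as $I$ has cofinality $\theta\neq\cf\lambda$. So $A$ has at most $\sum_i|A_i|^\theta\leq\lambda$ threads. By Proposition \ref{count}, $\K_\theta$ is $\lambda$-stable.

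For a general nonempty $\Theta$, let $R$ be the path algebra, with an identity adjoined, of the disjoint union of the quivers $\Gamma_\theta$, $\theta\in\Theta$. The classes $\K_\theta$ are pairwise disjoint classes of $R$-modules. Their union, with no strong embeddings between different parts, is an AEC with L\"owenheim--Skolem number $|R|$. It is $\lambda$-stable exactly when every part is.
\end{proof}

\section{\texorpdfstring{Stability in the lattice $\mathscr L_R$}{Stability in the lattice}}

Recall that $\mathscr L_R$ consists of the relations $\sleq$ that make the class of all $R$-modules an AEC in which direct summands are strong. We call $\sleq$ stable if this AEC is stable.

\subsection{An algebraic test}

Call $\sleq$ \emph{strongly coherent} if $A\leq B\leq C$ and $A\sleq C$ imply $A\sleq B$. For a module $E$, consider the condition
\[
(*)_E\qquad X^{(\omega)}\sleq Y^{(\omega)}\ \Longrightarrow\ E\oplus X^{(\omega)}\sleq E\oplus Y^{(\omega)}\qquad\text{for all }X\leq Y.
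\]

\begin{theorem}\label{test}
Let $\sleq$ belong to $\mathscr L_R$.
\begin{enumerate}[(1)]
\item If $(*)_E$ holds for every $E$, then $\sleq$ is stable.
\item If $\sleq$ is strongly coherent and $(*)_E$ fails for a cyclic $E$, then $\sleq$ is unstable.
\end{enumerate}
\end{theorem}

\begin{proof}
By coherence, a direct summand of a strong pair is strong.

(1) We verify that free extensions are unique. Let $S=(A_0\to C)$ and $P=(A\to B)$ be strong pairs with $S\fr P$, and let $D=P/S=(X\to Y)$. As $S$ absorbs $D$, the pairs $S\oplus D^n$ form an $\el$-chain. So $S\oplus D^{(\omega)}$ is strong, and hence so is $D^{(\omega)}$. Let $S'$ be the identity pair $(C\to C)$. By $(*)_C$, the pair $S'\oplus D^{(\omega)}$ is strong, and hence so is $S'\oplus D$.

Push $S\fr P$ out along the natural map $S\to S'$. The result is the pair $(C\oplus_{A_0}A\to B)$. By Lemmas \ref{push} and \ref{basic}(2), it is equivalent to $S'\oplus D$, and so it is strong. Therefore, for $b\in C$, the type $\gtp(b;P)$ is the type of $b$ over $A$ in $C\oplus_{A_0}A$. This depends only on $S$ and $A$. Now apply Theorem \ref{dichotomy}.

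(2) Let $E=Rb$, and let $X\leq Y$ witness the failure of $(*)_E$. Let $\lambda$ be large, and let $X_i\leq Y_i$, $i<\lambda$, be copies of $X^{(\omega)}\leq Y^{(\omega)}$. A finite nonempty sum of these pairs is isomorphic to one of them, so smoothness gives $A=\bigoplus_iX_i\sleq E\oplus\bigoplus_iY_i$. For $J\subseteq\lambda$ let
\[
B_J=E\oplus\bigoplus_{i\in J}Y_i\oplus\bigoplus_{i\notin J}X_i.
\]
By strong coherence, $A\sleq B_J$. Moreover, $Rb+X_i\sleq B_J$ if and only if $i\notin J$. For $N\leq B\sleq B'$ we have $N\sleq B$ if and only if $N\sleq B'$, so this condition is preserved along zigzags. Hence $\gtp(b/A;B_J)$ determines $J$, and there are $2^\lambda$ types over $A$, which has cardinality $\lambda$.
\end{proof}

A relation is \emph{positive syntactic} if it is defined by requiring that some class of infinitary $\mathrm{pp}$-formulas, possibly with infinitely many free variables, be preserved and reflected \cite[Definition 5.4]{hmp}.

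\begin{corollary}\label{lattice-cor}\
\begin{enumerate}[(1)]
\item Every positive syntactic element of $\mathscr L_R$ is stable.
\item For abelian groups $A\leq B$, let $A\sleq B$ mean that $a\in nB$ implies $a\in nA$, for all $n>0$ and all $a\in A$ of infinite order. This element of $\mathscr L_{\mathbb Z}$, introduced in \cite[Theorem 5.5]{hmp}, is unstable.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) For every infinitary $\mathrm{pp}$-formula we have $\varphi(E\oplus M)=\varphi(E)\oplus\varphi(M)$, so $(*)_E$ holds.

(2) The relation is strongly coherent. As in \cite{hmp}, take a prime $p$ and put $Y=\mathbb Z/p^2\mathbb Z$ and $X=pY$. Then $X^{(\omega)}\sleq Y^{(\omega)}$, because $X^{(\omega)}$ is torsion. The element $(p,p+p^2\mathbb Z,0,\dots)$ has infinite order and is divisible by $p$ in $\mathbb Z\oplus Y^{(\omega)}$, but not in $\mathbb Z\oplus X^{(\omega)}$. So $(*)_{\mathbb Z}$ fails.
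\end{proof}

\subsection{When is every relation stable?}

We use the following theorem of Osofsky.

\begin{fact}[\cite{osofsky}]\label{oso}
If every cyclic $R$-module is injective, then $R$ is semisimple.
\end{fact}

A module is \emph{singular} if the annihilator of each of its elements is an essential left ideal, and \emph{nonsingular} if this holds for no nonzero element. Both classes are closed under submodules, direct sums and directed unions.

\begin{theorem}\label{semisimple}
Every element of $\mathscr L_R$ is stable if and only if $R$ is semisimple.
\end{theorem}

\begin{proof}
If $R$ is semisimple, then the only element of $\mathscr L_R$ is the submodule relation, which is stable by Theorem \ref{test}(1).

Assume that $R$ is not semisimple. We first show that one of the two classes above, call it $\mathcal C$, contains a cyclic non-injective module $X$ and omits a cyclic module $E$.

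If some cyclic singular module $X$ is not injective, take the singular modules and $E=R$. Otherwise, every cyclic singular left ideal is injective, so it is generated by an idempotent $e$ with $R(1-e)$ essential, and hence is zero. Thus $R$ is nonsingular. Suppose that $R$ were injective. Then each left ideal $J$ would be essential in a summand $Re$, and $R/J\cong Re/J\oplus R(1-e)$ would be injective, as $Re/J$ is cyclic and singular. This contradicts Fact \ref{oso}. So we take the nonsingular modules, $X=R$, and $E=R/J$ for a proper essential left ideal $J$. Such a $J$ exists because $R$ is not semisimple.

Let $\wk$ be the element of $\mathscr L_R$ defined by reflecting all formulas $\exists\bar y\bigwedge\Psi(\bar x,\bar y)$, where $\bar x,\bar y$ are finite and $\Psi$ is a set of first-order $\mathrm{pp}$-formulas \cite[Definition 4.26 and Lemma 4.29]{hmp}. Define
\[
A\sleq B\quad\Longleftrightarrow\quad A\leq B,\text{ and either }A\in\mathcal C\text{ or }A\wk B.
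\]
This relation is transitive because $\mathcal C$ is closed under submodules, and it is strongly coherent because $\wk$ is. If all members of a $\sleq$-chain are in $\mathcal C$, then so is its union. Otherwise a final segment of the chain lies outside $\mathcal C$ and is a $\wk$-chain. In both cases the chain axioms hold. The L\"owenheim--Skolem axiom and the fact that summands are strong are inherited from $\wk$. So $\sleq$ belongs to $\mathscr L_R$.

Let $X=Rx$. By Baer's criterion there is an extension $Y=X+Ry$ in which $X$ is not a summand. Let $\Psi$ be the set of linear equations satisfied by $(x,y)$. The formula $\exists y\bigwedge\Psi$ holds of $x$ in $Y$. It fails in $X$, since a witness would give a retraction $Y\to X$. The same formula shows that $E\oplus X^{(\omega)}\wk E\oplus Y^{(\omega)}$ is false. As $X^{(\omega)}\in\mathcal C$ and $E\oplus X^{(\omega)}\notin\mathcal C$, condition $(*)_E$ fails. By Theorem \ref{test}(2), $\sleq$ is unstable.
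\end{proof}

\end{document}
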